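\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\title{A necessary and sufficient condition for minimaxity\\ on restricted parameter spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the parameter restrictions under which an equivariant estimator is minimax, for problems whose parameter space is an amenable group. No assumption is made on the restriction. For location families, the estimator is minimax if and only if it is generalized Bayes for a translation-bounded measure carried by a limit of translates of the restricted space. For general groups, a Reiter condition replaces translation boundedness. This turns the sufficient condition of Marchand and Strawderman into an exact criterion. Geometric answers follow for convex restrictions in general location families, and for arbitrary restrictions on normal means, quantiles, standard deviations and covariance matrices. Examples show that the answer necessarily depends on the model.
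\end{abstract}

\noindent\textit{Keywords:} amenable groups; covariance matrices; equivariance; generalized Bayes; location parameters; minimax; quantiles; restricted parameters; thick sets.

\section{Introduction}\label{sec1}

This paper determines when a restriction on the parameter leaves the minimax risk of an invariant problem unchanged. The condition is both necessary and sufficient. It applies to every subset of the parameter space, and it requires neither a smooth model nor a convex loss.

The question is already visible for $X\sim N(\theta,1)$ under squared error loss. The minimum risk equivariant (MRE) estimator $X$ is minimax on a half-line \cite{Katz} and is not minimax on a compact interval. What happens on other sets? We shall see that $X$ is minimax on $\Omega^*$ exactly when, for each $\varepsilon>0$, there are arbitrarily long intervals all of whose points lie within $\varepsilon$ of $\Omega^*$. Thus it is minimax on $\{\sqrt k:k=1,2,\ldots\}$, but on no lattice, however fine. One might expect the same rule for every location family. It fails: when the error has the triangular density on $[-1,1]$, the estimator $X$ is minimax on the integers.

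Marchand and Strawderman \cite{MS} unified a long line of results, including those of \cite{Katz,Farrell,BC,Kub04,Kub05}. They proved that the minimax risk is preserved whenever suitable translates of subsets of $\Omega^*$ increase to the full parameter space. Further sufficient conditions were given by Tsukuma and Kubokawa \cite{TK}, who construct least favourable sequences and treat scale matrices, and by Kubokawa, Marchand, Strawderman and Turcotte \cite{KMST} for predictive densities. The necessary and sufficient conditions of \cite{KS} answer a different question, in which the restriction is a fixed orthant and the estimator varies. We know of no earlier characterization of the restrictions that preserve minimaxity.

Section~\ref{sec2} first weakens the sufficient condition of \cite{MS}, in its original generality (Theorem~\ref{fit}). It then gives the exact criterion (Theorem~\ref{main}), and identifies the models for which the weakened condition is also necessary (Corollary~\ref{thick}). The criterion reduces the problem to one that does not involve $\Omega^*$: finding the supports of the priors for which the estimator is generalized Bayes. Section~\ref{sec3} uses it to obtain explicit answers in the standard location, location-scale and covariance models.

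\section{Main result}\label{sec2}

The observation $X$ takes values in a Euclidean sample space and has densities $f_\theta$, $\theta\in\Omega$, with respect to a $\sigma$-finite measure $\nu$. The action space $D$ is homeomorphic to a closed subset of a Euclidean space. We write $\bar D=D\cup\{\infty\}$ for its one-point compactification, with $\bar D=D$ if $D$ is compact. As in \cite{MS}, the loss $L(\theta,\cdot)\ge0$ is lower semicontinuous and
\begin{equation}\label{inf}
L(\theta,d)\longrightarrow L(\theta,\infty):=\sup_{a\in D}L(\theta,a)\qquad\text{as }d\to\infty .
\end{equation}
For nonempty $A\subseteq\Omega$, let $M(A)=\inf_\delta\sup_{\theta\in A}R(\theta,\delta)$, where randomized rules are allowed. The action space does not change with $A$. We assume $M(\Omega)<\infty$, and denote the Bayes risk of $\pi$ by $r(\pi)$. The following form of the minimax theorem is from the Appendix of \cite{Brown}; see \cite[Proposition~1]{MS}.

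\begin{proposition}\label{brown}
$M(A)$ is the supremum of $r(\pi)$ over the finitely supported probability measures $\pi$ on $A$.
\end{proposition}

Let the problem be invariant under a group $G$. We use the same letter $g$ for its actions on observations, parameters and decisions, so that $gX\sim P_{g\theta}$ when $X\sim P_\theta$, and $L(g\theta,gd)=L(\theta,d)$. In particular, $M(gA)=M(A)$. Give $\Omega$ a metric for which $G$ acts by homeomorphisms, $\theta\mapsto f_\theta$ is continuous in $L^1(\nu)$, and $L$ is lower semicontinuous on $\Omega\times\bar D$. The discrete metric always qualifies.

We say that $C$ \emph{fits into} $A$, and write $C\preceq A$, if whenever finitely many open sets each meet $C$, some translate $gA$ meets all of them. This relation is transitive. We call $A$ \emph{thick} if $\Omega\preceq A$. For the discrete metric, this is the classical notion of \cite{Mitchell}.

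\begin{theorem}\label{fit}
If $C\preceq\Omega^*$, then $M(C)\le M(\Omega^*)$. In particular, a minimax rule for $\Omega$ is minimax on every thick set $\Omega^*$.
\end{theorem}

\begin{proof}
Let $\pi$ put masses $w_1,\ldots,w_k$ at $\theta_1,\ldots,\theta_k\in C$. There are $g_n\in G$ and $\theta_{i,n}\in g_n\Omega^*$ with $\theta_{i,n}\to\theta_i$. Passing to a subsequence, we may assume $f_{\theta_{i,n}}\to f_{\theta_i}$ almost everywhere. If $\pi_n$ puts mass $w_i$ at $\theta_{i,n}$, then
\[
M(\Omega^*)\ge r(\pi_n)=\int\min_{d\in\bar D}\sum_i w_iL(\theta_{i,n},d)f_{\theta_{i,n}}(x)\,\nu(dx),
\]
with $0\cdot\infty=0$. Taking a minimum over the compact set $\bar D$ preserves lower semicontinuity. Fatou's lemma therefore gives $M(\Omega^*)\ge r(\pi)$, and Proposition~\ref{brown} finishes the proof.
\end{proof}

Under the hypothesis of \cite[Theorem~1]{MS}, every finite subset of $\Omega$ lies in a translate of $\Omega^*$. That theorem is thus contained in the discrete case of Theorem~\ref{fit}.

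For the exact criterion we take the parameter space to be the group itself, as one can for location, scale, location-scale and covariance models. We assume the following.
\begin{enumerate}
\item[(H1)] $G$ is a second countable, locally compact, amenable group with identity $e$. It acts on $\Omega=G$ by left multiplication, measurably on the sample space, and continuously on $D$. The densities are jointly measurable and are $L^1(\nu)$-continuous in $\theta$. There is a statistic $T$ with values in $G$ such that $T(gx)=gT(x)$.
\item[(H2)] $L$ is finite and continuous on $G\times D$.
\item[(H3)] $\delta_0$ is a nonrandomized equivariant estimator. There is a measurable function $W(\theta,x)\ge1+L(\theta,\delta_0(x))$, continuous in $\theta$, such that $W(g\theta,gx)=W(\theta,x)$, $E_eW(e,X)<\infty$, and
\[
\sup_{\theta\in G}\ \sup_{d\in D_0}\frac{L(\theta,d)}{W(\theta,x)}<\infty\qquad\text{for every $x$ and every compact }D_0\subseteq D.
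\]
\end{enumerate}
The constant risk of $\delta_0$ is denoted by $R_0$. For bounded losses, and for the location losses $\|d-\theta\|^q$, one may take $W=1+L(\theta,\delta_0(x))$, so that (H3) asks only for finite risk. Since $L(\theta,d)=L(e,\theta^{-1}d)$, the loss is continuous from $G\times\bar D$ to $[0,\infty]$. Hence Theorem~\ref{fit} applies with the topology of $G$, which is used from now on.

A \emph{prior} is a nonzero Borel measure $\Pi$ on $G$ that is finite on compact sets. Put
\[
\ell_\Pi(x,d)=\int L(\theta,d)f_\theta(x)\,\Pi(d\theta).
\]
We say that $\delta_0$ is \emph{Bayes for} $\Pi$ if, for almost every $x$, the integral $\int W(\theta,x)f_\theta(x)\,\Pi(d\theta)$ is finite and $\delta_0(x)$ minimizes $\ell_\Pi(x,\cdot)$.

Define a finite measure on $G$ by $Q(B)=E_e[W(e,X);\,T(X)\in B]$. Let $C_c^+$ be the class of nonnegative continuous functions with compact support. For $\phi\in C_c^+$, write $\Pi(\phi)=\int\phi\,d\Pi$ and
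\[
b_\Pi(\phi)=\iint|\phi(\theta z)-\phi(\theta)|\,Q(dz)\,\Pi(d\theta).
\]
We call $\Pi$ a \emph{Reiter prior} if $b_\Pi(\phi)/\Pi(\phi)$ can be made arbitrarily small with $\Pi(\phi)>0$. In words, $\Pi$ can be truncated with a negligible boundary effect. Finally, a prior on $\R^p$ is \emph{translation bounded} if the masses of all unit cubes are bounded by one constant.

\begin{theorem}\label{main}
Assume {\rm(H1)--(H3)}, and let $\Omega^*$ be any nonempty subset of $G$. The following are equivalent.
\begin{enumerate}
\item[\rm(i)] $\delta_0$ is minimax on $\Omega^*$, that is, $M(\Omega^*)=R_0$.
\item[\rm(ii)] $\delta_0$ is Bayes for a Reiter prior whose support fits into $\Omega^*$.
\end{enumerate}
When $G=\R^p$, they are also equivalent to the following.
\begin{enumerate}
\item[\rm(iii)] $\delta_0$ is Bayes for a translation-bounded prior whose support fits into $\Omega^*$.
\end{enumerate}
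\end{theorem}

The prior will be obtained by recentring and renormalizing a least favourable sequence. We first isolate the passage to the limit. Fix a measurable $\omega:G\to[1,\infty)$ that tends to infinity at infinity, slowly enough that $\tilde Q(dz)=\omega(z)Q(dz)$ is finite. Write $(\Pi*Q)(B)=\int Q(\theta^{-1}B)\,\Pi(d\theta)$. For a finitely supported measure $\pi$, define a finite measure on $G$ by
\[
I_\pi(B)=\int_{\{T\in B\}}\Bigl\{\ell_\pi(x,\delta_0(x))-\inf_d\ell_\pi(x,d)\Bigr\}\,\nu(dx).
\]
This is the largest reduction of the integrated risk of $\delta_0$ that can be achieved by changing it on $\{T\in B\}$. Hence $I_{g\pi}(gB)=I_\pi(B)$, where $g\pi$ is the translate of $\pi$. If $\pi$ is a probability, then $I_\pi(G)=R_0-r(\pi)$.

\begin{lemma}\label{limit}
Let $\Pi_n$ be finitely supported measures, each carried by a translate of $\Omega^*$, with $\Pi_n(U)=1$ for a fixed compact set $U$. Suppose that, for every compact $B$,
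\[
\sup_n(\Pi_n*\tilde Q)(B)<\infty\qquad\text{and}\qquad I_{\Pi_n}(B)\to0 .
\]
Then a subsequence converges vaguely to a prior $\Pi$ such that $\delta_0$ is Bayes for $\Pi$ and $\supp\Pi\preceq\Omega^*$.
\end{lemma}

\begin{proof}
For compact $K$ and $H$ we have $\Pi_n(K)\tilde Q(H)\le(\Pi_n*\tilde Q)(KH)$. So the $\Pi_n$ are bounded on compact sets, and we may assume that they converge vaguely to some $\Pi$. Then $\Pi(U)\ge1$. An open set that meets $\supp\Pi$ has positive $\Pi_n$-measure for all large $n$, which gives $\supp\Pi\preceq\Omega^*$.

For $\phi\in C_c^+$, the function $\theta\mapsto\int\phi(\theta z)\,Q(dz)$ is continuous and nonnegative. Thus $(\Pi*Q)(\phi)\le\liminf(\Pi_n*Q)(\phi)<\infty$. It follows that, for compact $B$,
\begin{equation}\label{finite}
\int_{\{T\in B\}}\int W(\theta,x)f_\theta(x)\,\Pi(d\theta)\,\nu(dx)=(\Pi*Q)(B)<\infty ,
\end{equation}
and the inner integral is finite almost everywhere.

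Fix $d\in D$. Consider a measurable set $E$ on which $T$ stays in a compact set $B$, $\delta_0$ stays in a compact subset of $D$, and $\sup_\theta L(\theta,d)/W(\theta,x)\le c$ for some $c\ge1$. The sample space is a countable union of such sets. Put
\[
h(\theta)=\int_E\{L(\theta,\delta_0(x))-L(\theta,d)\}f_\theta(x)\,\nu(dx).
\]
By (H1) and (H2), $h$ is continuous. Also $|h(\theta)|\le c\,Q(\theta^{-1}B)$. If $H$ is compact, $\theta\notin BH^{-1}$ and $\theta z\in B$, then $z\notin H$. Therefore
\[
\int_{G\setminus BH^{-1}}|h|\,d\Pi_n\le\frac{c\,(\Pi_n*\tilde Q)(B)}{\inf_{z\notin H}\omega(z)},
\]
which is small uniformly in $n$ when $H$ is large. Together with vague convergence and (\ref{finite}), this yields
\[
\int_E\{\ell_\Pi(x,\delta_0(x))-\ell_\Pi(x,d)\}\,\nu(dx)=\int h\,d\Pi=\lim_n\int h\,d\Pi_n\le\lim_n I_{\Pi_n}(B)=0 .
\]
The same holds for every measurable subset of $E$. So $\ell_\Pi(x,\delta_0(x))\le\ell_\Pi(x,d)$ almost everywhere, simultaneously for a countable dense set of $d$. By (H3) and dominated convergence, $\ell_\Pi(x,\cdot)$ is continuous for almost every $x$, and the inequality extends to all $d$.
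\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{(ii) implies (i).} Let $D_j$ be increasing compact sets whose interiors cover $D$. Define
\[
c_j(x)=\sup_\theta\sup_{a\in T(x)D_j}\frac{L(\theta,a)}{W(\theta,x)},\qquad
\kappa_j(\theta,x)=\sup_{a\notin T(x)D_j}\{L(\theta,\delta_0(x))-L(\theta,a)\}_+ ,
\]
an empty supremum being $0$. Both functions are measurable and invariant, and $c_j$ is finite. By (\ref{inf}), $\kappa_j\downarrow0$, and $\kappa_j\le W$.

Let $\Pi$ be as in (ii), let $c\ge1$, and take $\phi\in C_c^+$ with $\Pi(\phi)=1$. We claim that, for almost every $x$ and every action $a$,
\begin{align*}
&\int\{L(\theta,\delta_0(x))-L(\theta,a)\}\,\phi(\theta)f_\theta(x)\,\Pi(d\theta)\\
&\qquad\le\int\Bigl[\bigl(\kappa_j+W1_{\{c_j>c\}}\bigr)\phi(\theta)+cW\,|\phi(\theta)-\phi(T(x))|\Bigr]f_\theta(x)\,\Pi(d\theta).
\end{align*}
This is immediate if $a\notin T(x)D_j$ or if $c_j(x)>c$. In the remaining case both losses lie in $[0,cW]$. The claim then follows by adding to the left side the nonnegative quantity $\phi(T(x))\{\ell_\Pi(x,a)-\ell_\Pi(x,\delta_0(x))\}$.

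Integrating over $x$, we obtain for every randomized rule $\delta$
\[
R_0-\int R(\theta,\delta)\phi(\theta)\,\Pi(d\theta)\le E_e\kappa_j(e,X)+E_e[W(e,X);\,c_j(X)>c]+c\,b_\Pi(\phi).
\]
The right side is made arbitrarily small by choosing $j$, then $c$, then $\phi$. Hence $M(\supp\Pi)\ge R_0$, and Theorem~\ref{fit} gives (i).

\smallskip
\emph{(i) implies (ii).} We begin with choices that do not depend on the least favourable sequence. Let $V$ be a compact neighbourhood of $e$, and put $U=V^{-1}V$. Let $B_j$, $j\ge1$, be increasing compact sets whose interiors cover $G$, and cover $B_j^{-1}$ by $k_j$ left translates of $V$. Put $a_j=k_j(\tilde Q(G)+1)$.

Let $\lambda$ be a left Haar measure. Amenability is equivalent to Reiter's condition (see \cite{BM}): there are $\lambda$-probability densities in $C_c^+$ whose $L^1$ distances to their left translates by $z$ tend to zero, uniformly for $z$ in compact sets. Since $Q$ is finite, we can choose such densities $\psi_j$, with supports $F_j$, so that
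\[
\iint|\psi_j(z^{-1}u)-\psi_j(u)|\,\lambda(du)\,Q(dz)\le4^{-j}.
\]
Put $\phi_{j,g}(\theta)=\psi_j(\theta^{-1}g)$ and $\eta_j=4^{-j}/\lambda(U^{-1}F_j)>0$.

Now fix $n$. By (i) and Proposition~\ref{brown}, there is a finitely supported probability $\pi$ on $\Omega^*$ with $I_\pi(G)\le1/n$. The measure $m=\pi*\tilde Q+nI_\pi$ has mass at most $\tilde Q(G)+1$. Draw $\Theta$ from $\pi$ and, independently, $u_j$ from the density $\psi_j$. Set
\[
Y_j=\frac{m(\Theta B_j)}{\pi(\Theta U)},\qquad
Y_j'=\frac{b_\pi(\phi_{j,\Theta u_j})+\eta_j\,\pi(\Theta U)}{\pi(\phi_{j,\Theta u_j})}.
\]
If $\theta\in gV$, then $gV\subseteq\theta U$. So $\int_{gV}\pi(d\theta)/\pi(\theta U)\le1$ for every $g$, and
\[
EY_j=\int m(dt)\int_{tB_j^{-1}}\frac{\pi(d\theta)}{\pi(\theta U)}\le a_j .
\]
Next, $\Theta u_j$ has $\lambda$-density $g\mapsto\pi(\phi_{j,g})$, and $\Theta U\subseteq\Theta u_jF_j^{-1}U$. By Fubini's theorem and the left invariance of $\lambda$,
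\[
EY_j'\le\int\bigl\{b_\pi(\phi_{j,g})+\eta_j\,\pi(gF_j^{-1}U)\bigr\}\,\lambda(dg)\le4^{-j}+\eta_j\lambda(U^{-1}F_j)=2\cdot4^{-j}.
\]
Thus $\sum_j(2^{-j}Y_j/a_j+2^jY_j')$ has expectation at most $3$. Fix an outcome $\Theta=\theta_n$, $u_j=u_{j,n}\in F_j$, at which all denominators are positive and the sum is at most $3$. Define $\Pi_n(B)=\pi(\theta_nB)/\pi(\theta_nU)$. Then $\Pi_n(U)=1$ and, for all $j$ and $n$,
\begin{align}
(\Pi_n*\tilde Q)(B_j)+nI_{\Pi_n}(B_j)&\le3\cdot2^ja_j,\label{one}\\
b_{\Pi_n}(\phi_{j,u_{j,n}})+\eta_j&\le3\cdot2^{-j}\,\Pi_n(\phi_{j,u_{j,n}}).\label{two}
\end{align}

By (\ref{one}), Lemma~\ref{limit} gives a limit $\Pi$ for which $\delta_0$ is Bayes and whose support fits into $\Omega^*$. Along a diagonal subsequence, $u_{j,n}$ converges for every $j$. The functions $\phi_{j,u_{j,n}}$ then converge uniformly to some $\phi_j\in C_c^+$, and their supports lie in $F_jF_j^{-1}$. So $\Pi_n(\phi_{j,u_{j,n}})\to\Pi(\phi_j)$. The inner integrals defining $b_{\Pi_n}(\phi_{j,u_{j,n}})$ are nonnegative continuous functions of $\theta$ that converge uniformly. Vague convergence and (\ref{two}) therefore give
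\[
b_\Pi(\phi_j)+\eta_j\le3\cdot2^{-j}\,\Pi(\phi_j)\qquad\text{for every }j.
\]
As $\eta_j>0$, we have $\Pi(\phi_j)>0$, and $\Pi$ is a Reiter prior.

\smallskip
\emph{(iii) implies (ii).} Let $G=\R^p$, $U_r=[-r,r]^p$ and $s_r=\sup_t\Pi(t+U_r)\in(0,\infty)$. Choose $t$ with $\Pi(t+U_r)\ge s_r/2$, and put $\phi(\theta)=\min\{1,(2-\|\theta-t\|_\infty/r)_+\}$. For each $z$, the function $|\phi(\theta+z)-\phi(\theta)|$ is at most $\min(1,\|z\|_\infty/r)$. It vanishes outside two translates of $U_{2r}$, each of mass at most $2^ps_r$. Hence
\[
\frac{b_\Pi(\phi)}{\Pi(\phi)}\le2^{p+2}\int\min(1,\|z\|_\infty/r)\,Q(dz)\longrightarrow0\qquad\text{as }r\to\infty .
\]

\smallskip
\emph{(i) implies (iii).} This time we recentre near a local maximum of the mass. Given $n$, choose a finitely supported probability $\pi$ on $\Omega^*$ with $I_\pi(\R^p)\le n^{-1}(4n)^{-p}$. Let
\[
N_r(t)=\max_{s\in t+U_r}\pi(s+U_1).
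\]
Then $1\le\int N_n\,dt<\infty$. Also $\int N_{2n}\,dt\le2^p\int N_n\,dt$, because $U_{2n}$ is a union of $2^p$ translates of $U_n$. Put $c=2^p(1+\tilde Q(\R^p))+1$, and consider the inequality
\[
N_{2n}(t)+\int N_{2n}(t-z)\,\tilde Q(dz)+nI_\pi(t+U_{2n})\le c\,N_n(t).
\]
It holds after integration over $t$, so it holds at some $t$ with $N_n(t)>0$. Take $s\in t+U_n$ with $\pi(s+U_1)=N_n(t)$, and set $\Pi_n(B)=\pi(s+B)/N_n(t)$. For $v\in U_n$ and any $z$, we have $\Pi_n(v-z+U_1)\le N_{2n}(t-z)/N_n(t)$. Consequently, for all $v\in U_n$,
\[
\Pi_n(U_1)=1,\qquad \Pi_n(v+U_1)\le c,\qquad(\Pi_n*\tilde Q)(v+U_1)\le c,\qquad I_{\Pi_n}(U_n)\le c/n .
\]
Lemma~\ref{limit} applies. Its limit gives mass at most $c$ to every translate of $(-1,1)^p$, and so is translation bounded.
\end{proof}

\begin{corollary}\label{thick}
Assume {\rm(H1)--(H3)}, and let $\delta_0$ be minimax on $G$. The sets on which $\delta_0$ is minimax are exactly the thick sets if and only if every Reiter prior for which $\delta_0$ is Bayes has thick support. For $G=\R^p$, ``Reiter'' may be replaced by ``translation-bounded''.
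\end{corollary}

\begin{proof}
By Theorem~\ref{fit}, $\delta_0$ is minimax on thick sets. If all the supports are thick, the converse follows from Theorem~\ref{main} and the transitivity of $\preceq$. If one support is not thick, Theorem~\ref{main} shows that $\delta_0$ is nevertheless minimax on it.
\end{proof}

\begin{remark}\label{credit}
Several ideas in the proof have precedents. The truncation in the first step is in the tradition of Blyth \cite{Blyth} and the Hunt--Stein theorem. Stone \cite{Stone} tied asymptotic invariance to the approximation of Haar posteriors by proper ones. Renormalized limits of priors go back to Sacks \cite{Sacks}, and recentring at a random point is the device of Benjamini and Schramm \cite{BS}. The form of the criterion, and the control of all scales at once in (\ref{two}), were suggested by the theory of limit operators \cite{LS,SW}. In particular, (iii) is an analogue of Favard's condition on bounded solutions \cite{CL}.
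\end{remark}

\begin{remark}\label{sharp}
The following three examples, all with $X\sim N(\theta,1)$, show that the condition on the prior, (H2) and (H3) cannot be omitted. Let $\gamma$ be the standard normal density.

(a) Under squared error loss, $X+1$ is Bayes for $e^\theta d\theta$ but is not minimax on $\R$.

(b) Take the lower semicontinuous loss $1_{\{|d-\theta|>1\}}$ and $\Omega^*=\{t_1,t_2,\ldots\}$, where $t_{k+1}-t_k=2+1/k$. Under the uniform prior on $t_k,\ldots,t_{2k}$, the probability of zero loss is at most $(k+1)^{-1}\int\max_{k\le i\le2k}\gamma(x-t_i)\,dx$. This tends to $\int_{-1}^1\gamma$, so $X$ is minimax on $\Omega^*$. On the other hand, distinct points of a set that fits into $\Omega^*$ are at least $2$ apart. If $t$ is an atom of a prior on such a set, the action $t+1$ is strictly better than $x$ for $x$ slightly above $t+1$. So $X$ is Bayes for no such prior.

(c) Take the loss $\rho(d-\theta)$ with $\rho(z)=e^{z^2/2}/(2+z^2)$, which increases strictly with $|z|$. Then $X$ has finite risk $R_0$. Let $\Omega^*=\{0,1,2,4,8,\ldots\}$. For each $\varepsilon>0$, $\rho(y+\varepsilon)\gamma(y)\to\infty$ as $y\to\infty$. Hence, if $\delta$ has bounded risk on $\Omega^*$, its risks at $0$ and $2t$ force $\delta(X)-X\to0$ in $P_t$-probability as $t=2^k\to\infty$. Fatou's lemma gives $\liminf R(t,\delta)\ge R_0$, so $X$ is minimax on $\Omega^*$. But every set $C\preceq\Omega^*$ is bounded below, since $\Omega^*$ is bounded below and its gaps tend to infinity. For $x<\inf C$, the action $\inf C$ has strictly smaller loss than $x$ throughout $C$. So $X$ is not generalized Bayes, with finite posterior loss, for any prior on $C$.
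\end{remark}

\section{Examples}\label{sec3}

The groups below are solvable, hence amenable. They act affinely on models with Lebesgue densities, which gives the continuity in (H1). In each case $\delta_0$ is an MRE estimator, and it is minimax on the full parameter space by \cite{Kiefer}. In $\R^p$, a set is thick when, for all $r,\varepsilon>0$, some ball of radius $r$ has all its points within $\varepsilon$ of the set.

\medskip\noindent
\textbf{(A)} (Normal means and their linear combinations.) Let $X\sim N_p(\theta,I_p)$. We estimate $K\theta$ under the loss $\|d-K\theta\|^2$, where $K$ is a nonzero matrix with row space $V$. \emph{The estimator $KX$ is minimax on $\Omega^*$ if and only if $V\preceq\Omega^*$. In particular, $X$ is minimax for $\theta$ exactly on the thick sets.}

Indeed, let $\Pi$ be translation bounded, and let $m$ be its convolution with the standard normal density. The Bayes estimator is $Kx+K\nabla\log m(x)$. It equals $Kx$ exactly when $m$ is invariant under translations by $V$. Since $\Pi$ is tempered and the normal characteristic function has no zeros, this means that $\Pi$ itself is invariant under $V$. The support of such a prior contains a translate of $V$, and Lebesgue measure on $V$ is one such prior. Theorem~\ref{main} now gives the assertion.

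For instance, with $p=2$, $X_1$ is minimax for $\theta_1$ on the curve $\theta_2=\sqrt{\theta_1}$, but not on the curve $\theta_2=\theta_1^2$.

\medskip\noindent
\textbf{(B)} (Convex restrictions in any location family.) Let $X_1,\ldots,X_n\in\R^p$ have joint density $f(x_1-\theta,\ldots,x_n-\theta)$. Let the loss be $\rho(\|d-\theta\|)$, with $\rho$ continuous and strictly increasing, and assume (H3). \emph{The MRE estimator is minimax on a convex set $\Omega^*$ if and only if $\Omega^*$ contains balls of arbitrarily large radius.}

Such a set is thick, so only necessity needs proof. Let $\Pi$ be as in Theorem~\ref{main}, let $C=\supp\Pi$, and let $H$ be the closed convex hull of $C$. If $\delta_0(x)\notin H$, its projection onto $H$ is strictly closer to every point of $C$. Since $\delta_0$ is Bayes, $P_\theta(\delta_0\in H)=1$ for $\Pi$-almost every $\theta$, and by continuity for all $\theta\in C$.

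Let $Z$ denote $\delta_0(X)$ under $\theta=0$, and let $J$ be the convex hull of the support of $Z$. We have shown that $C+\supp Z\subseteq H$, whence $H+J\subseteq H$. The variable $Z=X_1+\delta_0(0,X_2-X_1,\ldots,X_n-X_1)$ has a density, so $J$ contains a ball. By iteration, $H$ contains arbitrarily large balls. For each $r>1$, therefore, the convex hull of some finite $F\subseteq C$ contains a ball of radius $r$. A translate of $\Omega^*$ comes within distance $1$ of every point of $F$. Comparing support functions, we see that the convex set $\Omega^*$ contains a ball of radius $r-1$.

In particular, a convex cone preserves minimaxity exactly when it has an interior point.

\medskip\noindent
\textbf{(C)} (Arbitrary restrictions in location families.) In the model of (B), take the loss $\|d-\theta\|^q$ with $q>1$, and assume $R_0<\infty$. Let $Y=(X_2-X_1,\ldots,X_n-X_1)$ and
\[
\Xi=\bigl\{\xi\in\R^p: E_0\bigl[\|Z\|^{q-2}Z\,e^{-i\xi'Z}\mid Y\bigr]=0\text{ almost surely}\bigr\}.
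\]
\emph{If $\Xi$ is bounded, the MRE estimator is minimax exactly on the thick sets.}

Suppose that $\delta_0$ is Bayes for a translation-bounded $\Pi$. For almost every $x$, the gradient of $\ell_\Pi(x,\cdot)$ vanishes at $\delta_0(x)$. Multiply this equation by $h(Y)\phi(t-\delta_0(x))$, where $h$ is bounded and $\phi\in C_c^+$, and integrate over $x$. We get
\[
k_h*(\phi*\Pi)=0,\qquad\text{where}\quad k_h(z)\,dz=E_0\bigl[\|Z\|^{q-2}Z\,h(Y);\,Z\in dz\bigr].
\]
Here $k_h$ is integrable and $\phi*\Pi$ is bounded. If a bounded function is annihilated by convolution with a family of integrable functions, its Fourier transform is supported in the common zero set of their transforms \cite[Theorem~9.3]{Rudin}. That zero set is $\Xi$. By the Paley--Wiener theorem, $\phi*\Pi$ is real analytic. If $\Pi$ vanished on a ball, a nonzero $\phi$ with small support would make $\phi*\Pi$ vanish on an open set, and hence everywhere. So $\Pi$ has full support, and Corollary~\ref{thick} applies.

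For $p=1$ and $q=2$, the derivative of the characteristic function of $Z$ vanishes on $\Xi$. This gives $\Xi\subseteq\{0\}$ for exponential samples of any size. It does so also for one observation from any normal scale mixture with finite variance, such as the Laplace or the logistic law.

\medskip\noindent
\textbf{(D)} (Lattices that preserve the minimax risk.) Some condition is needed in (C). Take squared error loss and one observation with error density $f(z)=(1-|z|)_+$. Then
\[
\sum_{k\in\Z}f(x-k)=1,\qquad\sum_{k\in\Z}kf(x-k)=x .
\]
So $X$ is Bayes for counting measure on $\Z$, and it is minimax on $\Z$.

This can happen for independent samples of any size $n$. Take $f(z)\propto(\sin z/z)^4$, which has finite variance and a Fourier transform supported in $[-4,4]$. Let $l(\theta)=\prod_if(x_i-\theta)$. Both $l(\theta)$ and $\theta l(\theta)$ are $O(|\theta|^{-3})$, and their transforms are supported in $[-4n,4n]$. For $0<a<\pi/(2n)$, Poisson summation gives
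\[
a\sum_kl(ak)=\int l(\theta)\,d\theta,\qquad a\sum_kak\,l(ak)=\int\theta\,l(\theta)\,d\theta .
\]
Thus the Pitman estimator is Bayes for counting measure on $a\Z$, and it is minimax on $a\Z$. By (A), this never happens for normal samples. No condition on $\Omega^*$ and the group alone can therefore be necessary and sufficient in every model.

\medskip\noindent
\textbf{(E)} (Normal means, quantiles and standard deviations with unknown scale.) In canonical form, let $X\sim N(\mu,\sigma^2)$ and $S^2\sim\sigma^2\chi_k^2$ be independent, with $k\ge1$. The group acts by $(\mu,\sigma)\mapsto(a+b\mu,b\sigma)$, $b>0$. We estimate $\alpha\mu+\beta\sigma$, where $(\alpha,\beta)\ne(0,0)$, under the loss $(d-\alpha\mu-\beta\sigma)^2/\sigma^2$. The MRE estimator is $\delta_0=\alpha X+\beta c_kS$, with $c_k=E\chi_k/k$. The assumptions hold with $T=(X,S)$ and $W=1+L(\theta,\delta_0)+S^2/\sigma^2$.

\emph{If $\beta\ne0$, then $\delta_0$ is minimax on $\Omega^*$ if and only if $\Omega^*$ is thick. If $\beta=0$, it is minimax on $\Omega^*$ if and only if $\R\times\{1\}\preceq\Omega^*$.}

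Sufficiency follows from Theorem~\ref{fit}, since $X$ is minimax when $\sigma$ is known. For necessity, let $\delta_0$ be Bayes for $\Pi$. Put $\zeta=\mu/\sigma^2$, $\tau=1/\sigma^2$ and $v=(x^2+s^2)/2$. Let $\Lambda$ be the image of $\sigma^{-k-3}e^{-\mu^2/(2\sigma^2)}\Pi$ in the $(\zeta,\tau)$-plane. Write $\mathcal L\Lambda=\int e^{\zeta x-\tau v}\,d\Lambda$ for the Laplace transform. The Bayes equation is
\begin{equation}\label{bayes}
(\alpha x+\beta c_ks)\,\mathcal L\Lambda=\mathcal L[(\alpha\mu+\beta\sigma)\Lambda].
\end{equation}
Both transforms converge absolutely almost everywhere on the open convex set $\{v>x^2/2\}$, and hence everywhere on it. In particular, both measures are locally finite on $\R^2$, and (\ref{bayes}) holds throughout that set.

Let $N(\zeta,\tau)=(2\pi\tau)^{-1}e^{-\zeta^2/(2\tau)}$ for $\tau>0$, and $N=0$ otherwise. Direct integration gives $\mathcal LN=1/s$. The operator $\partial_\zeta$ multiplies Laplace transforms by $-x$, and $\mathcal K=2\partial_\tau-\partial_\zeta^2$ multiplies them by $2v-x^2=s^2$. By uniqueness of the Laplace transform for distributions, (\ref{bayes}) says that
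\begin{equation}\label{heat}
\beta c_k\,\mathcal K(N*\Lambda)=\alpha\,\partial_\zeta\Lambda+(\alpha\mu+\beta\sigma)\Lambda .
\end{equation}

If $\beta=0$, this reads $\partial_\zeta(e^{\zeta^2/(2\tau)}\Lambda)=0$ on $\{\tau>0\}$. So $\supp\Pi$ contains a line on which $\sigma$ is constant, and Theorem~\ref{main} gives $\R\times\{1\}\preceq\Omega^*$.

Let $\beta\ne0$. Away from the origin $N$ is smooth, and $\mathcal KN$ equals $-N/\tau<0$ for $\tau>0$ and $0$ for $\tau\le0$. Suppose that $(\zeta_1,\tau_1)\notin\supp\Lambda$. Choose a smooth $\phi\in C_c^+$ that is positive at this point and whose support misses $\supp\Lambda$. Testing (\ref{heat}) against $\phi$ and integrating by parts, we find
\[
\iint\phi(w')\,(\mathcal KN)(w'-w)\,dw'\,\Lambda(dw)=0 .
\]
By the sign of $\mathcal KN$, this forces $\Lambda\{\tau<\tau_1\}=0$. (This is the maximum principle for a square root of the heat operator; compare \cite{ST}.) Since $\Lambda\ne0$, its support contains all points with sufficiently large $\tau$. Thus $\supp\Pi$ contains a thick set $\R\times(0,\sigma_0)$, and Corollary~\ref{thick} applies.

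As an application, restrict only the mean, so that $\Omega^*=A\times(0,\infty)$. Both criteria then say that any finite family of open intervals is met by a single image $a+bA$. Recall that $A$ is \emph{porous} if there is $c>0$ such that every bounded interval $J$ contains an interval of length $c|J|$ that misses $A$. Rescaling $J$ shows that the criterion is precisely the failure of porosity. \emph{Hence $\delta_0$ is minimax for $\mu\in A$, $\sigma>0$, if and only if $A$ is not porous.} It is minimax when $A$ is an interval, as in \cite{Kub05,MS} for $\beta=0$, and also when $A$ is $\Z$ or $\{1,1/2,1/3,\ldots\}$. It is not minimax when $A$ is the middle-thirds Cantor set.

The two criteria differ on $[0,\infty)\times[1,2]$. There the MRE estimator of the mean is minimax, while those of the other quantiles and of $\sigma$ are not.

\medskip\noindent
\textbf{(F)} (Covariance matrices and scale parameters.) Let $S$ be Wishart with $p\times p$ scale matrix $\Sigma$ and $m\ge p$ degrees of freedom. Take Stein's loss $L(\Sigma,d)=\tr(\Sigma^{-1}d)-\log|\Sigma^{-1}d|-p$ on the positive definite cone. The group of lower triangular matrices with positive diagonal is identified with $\Omega$ by $\Sigma=\theta\theta'$, and $T$ is defined by $S=TT'$. The MRE estimator is
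\[
\delta_0=T\operatorname{diag}\{(m+p-2i+1)^{-1}\}\,T',
\]
and it is generalized Bayes for right Haar measure \cite{JS,MaS}. Since $\tr(\Sigma^{-1}d)\le2\{L(\Sigma,d)+p\}$, (H3) holds with $W=1+L(\Sigma,\delta_0)$. \emph{This estimator is minimax exactly on the thick sets.}

Indeed, if $\delta_0$ is Bayes for $\Pi$, then
\[
\delta_0(S)^{-1}=-2\nabla\log F(S),\qquad F(S)=\int|\Sigma|^{-m/2}e^{-\tr(\Sigma^{-1}S)/2}\,\Pi(d\Sigma).
\]
The Laplace transform $F$ is finite almost everywhere on the cone, so it is finite and smooth there. The equation determines $F$, and therefore $\Pi$, up to a constant factor. Thus $\Pi$ is a right Haar measure, and Corollary~\ref{thick} applies.

For $p=1$, thickness means that $\log\Omega^*$ is thick in $\R$. Restricting a variance to the positive integers therefore preserves minimaxity, while restricting it to the powers of $2$ does not. For $p\ge2$, any bound $\kappa$ on the condition number of $\Sigma$ destroys minimaxity. To see this, let $\Sigma_1$ and $\Sigma_2$ lie in one translate of such a set. The ratio of the extreme eigenvalues of $\Sigma_1^{-1}\Sigma_2$ is then at most $\kappa^2$, so the set is not thick.

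\section*{Concluding remarks}

Under (H1)--(H3), the restrictions that preserve minimaxity are determined by the supports of the Reiter priors for which the estimator is Bayes. The relation to earlier work is as follows.
\begin{itemize}
\item Theorem~\ref{fit} extends the argument of \cite{MS} by allowing approximate embeddings and subproblems. The main contribution is Theorem~\ref{main}, especially its necessity part.
\item In (A)--(C), (E) and (F), minimaxity on sets that contain a translate of every compact set was known from \cite{MS}, and non-minimaxity was known for particular restrictions such as compact intervals. To our knowledge, the characterizations and the examples in (D) are new.
\item Theorem~\ref{main} does not cover nontransitive actions or infinite-dimensional action spaces. When the minimax risk drops, it does not give the new value.
\end{itemize}

\end{document}
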